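\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jj}{\mathfrak{j}}

\begin{document}

\title{Lorentzian twistor spinors up to dimension 7:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of H.~Baum and F.~Leitner on the local conformal geometry of Lorentzian manifolds of dimension $n\le 7$ with a singularity free twistor spinor. It needs no Clifford matrices, no tables of spinor orbits or holonomy groups, and no tractor calculus.
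\end{abstract}

\section{Introduction}

Conformal Killing fields are the infinitesimal symmetries of a conformal structure. Their spinorial counterparts are the twistor spinors of R.~Penrose (cf.\ \cite{PR}). The Riemannian theory, developed by A.~Lichnerowicz, Th.~Friedrich and others, is presented in \cite{BFGK}. In Lorentzian signature a twistor spinor squares to a causal conformal Killing field, its Dirac current, and one asks which geometries can carry such a spinor.

J.~Lewandowski (\cite{Lew}) answered this in dimension 4. H.~Baum (\cite{Ba99}) constructed twistor spinors on Fefferman spaces, and I.~Kath (\cite{Ka}), Ch.~Bohle (\cite{Bo}) and F.~Leitner (\cite{Le03}) studied parallel and Killing spinors. Building on \cite{Le01}, Baum and Leitner (\cite[Theorem 5.1]{BL}) listed all local geometries with a singularity free twistor spinor in dimension $n\le7$. Later Leitner (\cite{Le04}, \cite{Le07}) obtained a classification in all dimensions, off a singular set, from tractor calculus and the normal forms of 2-forms in signature $(2,n)$.

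In this paper we reprove the theorem of Baum and Leitner, near every point of the manifold. We keep their division into a lightlike case and an Einstein case. The proof becomes short through three observations.
\begin{enumerate}
\item If the Dirac current $V$ of a twistor spinor $\ph$ is lightlike and Killing, then $\mathcal L_V\ph$ is a twistor spinor whose current is a fixed multiple of $\Ric(V,V)\,V$. Hence $\Ric(V,V)$ is constant and non-negative. This replaces the curvature computation in \cite[Proposition 4.4]{BL}.
\item A pure spinor is an eigenspinor of its own Dirac current, and for $n\le7$ one can always pass to a pure spinor. This replaces the orbit-by-orbit calculation in \cite[Lemma 5.1]{BL} and the lists of holonomy groups.
\item In the Einstein case, a count of signs excludes positive scalar curvature for $n=5$, and an explicit gradient field splits the conformal structure for $n=7$. So we need neither the dimension bounds of \cite[Lemma 5.2]{BL} nor the structure theory of Lorentzian Killing spinors.
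\end{enumerate}
Apart from textbook spin geometry we quote only the curvature characterization of Fefferman metrics and the relation between Riemannian Killing spinors and nearly K\"ahler 6-manifolds. Both enter \cite{BL} as well. They are stated in Section \ref{quoted}, and no result of \cite{BL} is assumed. The Lie derivative of a twistor spinor along its own current has been studied before, in connection with conformal superalgebras (\cite{MH}, \cite{Li}). Other borrowed arguments are credited where they occur.

Section 2 fixes the notation and Section 3 introduces the geometries of the list. Sections 4 and 5 treat the lightlike and the Einstein case. The classification is derived in Section 6 (cf.\ Theorem \ref{main}).

\section{Twistor spinors and their Dirac currents}

Let $(M^n,g)$, $n\ge3$, be a connected, time-oriented spin manifold of signature $(-+\ldots+)$ with complex spinor bundle $S$. All our statements are local, and we shrink $M$ around a given point whenever necessary. Clifford multiplication satisfies $X\cdot Y+Y\cdot X=-2g(X,Y)$. The bundle $S$ carries a parallel Hermitian form $\la\cdot,\cdot\ra$ of neutral signature, linear in the first argument, with two properties (cf.\ \cite{Ba81}): real vectors act selfadjointly, and $\la T\cdot\,\cdot\,,\cdot\ra$ is positive definite for every future-directed timelike $T$. Reversing the time-orientation changes the sign of the form.

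We call $\la\ph,\ph\ra$ the \emph{length} of $\ph$. The \emph{Dirac current} is defined by
\[ g(V_\ph,X)=-\la X\cdot\ph,\ph\ra . \]
By positivity it is non-zero, causal and future-directed wherever $\ph\ne0$. The Clifford relation gives
\begin{align}
\Re\la X\cdot\ph,Y\cdot\ph\ra&=-g(X,Y)\la\ph,\ph\ra,\label{iso}\\
V_{Y\cdot\ph}&=g(Y,Y)V_\ph-2g(Y,V_\ph)Y.\label{refl}
\end{align}

For $\ph\neq0$ the space $L_\ph=\{Z\in TM^\CC \mid Z\cdot\ph=0\}$ is isotropic. The spinor is \emph{pure} if $\dim L_\ph=[n/2]$. In that case $L_\ph$ annihilates only the multiples of $\ph$, and for even $n$ the spinor $\ph$ is a half-spinor (cf.\ \cite{Ch}).

\begin{lemma}\label{eigen}
Let $\ph\ne0$ be a spinor with Dirac current $V$. If $V$ is lightlike or $\ph$ is pure, then
\[ V\cdot\ph=\la\ph,\ph\ra\,\ph\qquad\text{and}\qquad g(V,V)=-\la\ph,\ph\ra^2 .\]
In particular, spinors of non-zero length have timelike current. Pure spinors in even dimension have lightlike current.
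\end{lemma}

\begin{proof}
If $V$ is lightlike, then $V\cdot\ph$ has zero current by (\ref{refl}), so $V\cdot\ph=0$. If $\ph$ is pure and $Z\in L_\ph$, then $g(V,Z)=-\la Z\cdot\ph,\ph\ra=0$, so $Z\cdot V\cdot\ph=-V\cdot Z\cdot\ph=0$. In both cases $V\cdot\ph=\varepsilon\ph$ for some number $\varepsilon$. It is real because $\varepsilon^2=-g(V,V)\ge0$, and (\ref{iso}) with $Y=V$ gives $\varepsilon=\la\ph,\ph\ra$. For even $n$ the vector $V$ exchanges the half-spinor spaces, which forces $\varepsilon=0$.
\end{proof}

A spinor field $\ph$ is a \emph{twistor spinor} if there is a spinor field $\psi$ with
\begin{equation}\label{tw}
\nabla_X\ph=X\cdot\psi\qquad\text{for all }X .
\end{equation}
Necessarily $\psi=-\frac1nD\ph$, where $D$ is the Dirac operator. If $\psi=\lambda\ph$ for a constant $\lambda\ne0$, one speaks of a \emph{Killing spinor}, called real or imaginary according to $\lambda$. Let $W$ be the Weyl tensor, $R$ the scalar curvature, and
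\[ P=\tfrac1{n-2}\Big(\Ric-\tfrac{R}{2(n-1)}\Id\Big),\qquad C(X,Y)=(\nabla_XP)Y-(\nabla_YP)X \]
the Schouten and the Cotton tensor. The standard integrability conditions of (\ref{tw}) are (cf.\ \cite[Chapter 1]{BFGK})
\begin{equation}\label{int}
\nabla_X\psi=\tfrac12P(X)\cdot\ph,\qquad W(X,Y)\cdot\ph=0 .
\end{equation}
For the metric $e^{2\sigma}g$ the field $e^{\sigma/2}\ph$ is again a twistor spinor. It has the same Dirac current and length $e^\sigma\la\ph,\ph\ra$.

Throughout we write
\[ V=V_\ph,\qquad U=V_\psi,\qquad f=\Re\la\ph,\psi\ra . \]
Differentiating these definitions with (\ref{tw}) and (\ref{int}) gives
\[ g(\nabla_XV,Y)=-2\Re\la Y\cdot X\cdot\psi,\ph\ra,\qquad g(\nabla_XU,Y)=-\Re\la P(X)\cdot Y\cdot\psi,\ph\ra \]
and $X(f)=\la X\cdot\psi,\psi\ra+\frac12\la P(X)\cdot\ph,\ph\ra$. Therefore
\begin{equation}\label{basic}
\mathcal L_Vg=4fg,\qquad \grad f=-U-\tfrac12P(V),\qquad g(\nabla_XU,Y)=\tfrac12g(\nabla_YV,P(X)).
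\end{equation}
In particular, the current of every twistor spinor is a conformal Killing field.

\section{The model geometries}

\subsection{Brinkmann spaces and pure parallel spinors}

A \emph{Brinkmann space} is a Lorentzian manifold with a parallel lightlike vector field $V$. The bundle $E=V^\perp/\RR V$ then inherits a Euclidean metric and a metric connection with curvature $\mcr^E$. The space has a \emph{special K\"ahler flag} if some parallel subbundle $H\subset E$ of codimension at most 1 carries a parallel orthogonal complex structure $J$ with $\operatorname{trace}_H(J\circ\mcr^E(X,Y))=0$ for all $X,Y$. It is a \emph{pp-manifold} if $\operatorname{Trace}_{(3,5),(4,6)}\mcr\otimes\mcr=0$, that is, if any two of the curvature 2-forms $\mcr(X,Y)$ are orthogonal. Minkowski space is an example.

The following statement goes back to Kath (\cite{Ka}). We include a proof.

\begin{prop}\label{par}
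Let $\ph$ be a pure parallel spinor with Dirac current $V$.
\begin{enumerate}
\item If $V$ is lightlike, then $(M,g)$ is a Brinkmann space with special K\"ahler flag. For $n\le5$ it is a pp-manifold.
\item If $V$ is timelike, then $(M,g)$ is locally a product $\RR^{1,0}\times N$ with $N$ Riemannian Ricci-flat K\"ahler.
\end{enumerate}
\end{prop}

\begin{proof}
The field $V$ and the bundle $L_\ph\subset(V^\perp)^\CC$ are parallel. In the first case $V\in L_\ph$ by Lemma \ref{eigen}. In the second case $n$ is odd, and we put $E=V^\perp$. In both cases the image of $L_\ph$ in $E^\CC$ is parallel and maximal isotropic. As $E$ is Euclidean, this image equals $\{e+iJe\mid e\in H\}$ for a parallel orthogonal complex structure $J$ on a parallel subbundle $H\subset E$ of codimension at most 1.

The 2-form $\mcr(X,Y)$ kills $V$, so it lies in $\Lambda^2V^\perp$. Its action on $E$ preserves $H$, commutes with $J$ and vanishes on $H^\perp$. Hence, in a suitable unitary basis of $H$,
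\[ \mcr(X,Y)=\sum_k a_k\,e_k\wedge Je_k , \]
up to a term in $V\wedge V^\perp$ in the lightlike case. Such a term annihilates $\ph$. From $(e_k+iJe_k)\cdot\ph=0$ we get $e_k\cdot Je_k\cdot\ph=-i\ph$. So $\mcr(X,Y)\cdot\ph=0$ says that $\sum a_k=0$, which is the trace condition.

In the timelike case $E$ is the tangent bundle of the Riemannian factor $N$, and we have shown that $N$ is K\"ahler with zero Ricci form. In the lightlike case with $n\le5$ there is at most one $a_k$. Thus all $\mcr(X,Y)$ lie in $V\wedge V^\perp$, and any two elements of this space are orthogonal.
\end{proof}

\subsection{Einstein--Sasaki manifolds and imaginary Killing spinors}

A \emph{Lorentzian Sasaki structure} is a Killing field $\xi$ with $g(\xi,\xi)=-1$ such that $J=-\nabla\xi$ satisfies
\[ (\nabla_XJ)Y=-g(X,Y)\xi+g(Y,\xi)X,\qquad J^2X=-X-g(X,\xi)\xi . \]
If $g$ is also Einstein, the manifold is \emph{Einstein--Sasaki}. The next calculation is well known (cf.\ \cite{Ka}, \cite{Bo}, \cite{Le03}).

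\begin{prop}\label{sas}
If $\nabla_X\phi=\pm\frac i2X\cdot\phi$, then $\phi$ has constant length. If moreover $\xi=V_\phi$ satisfies $g(\xi,\xi)=-1$, then $\xi$ is a Lorentzian Sasaki structure.
\end{prop}

\begin{proof}
Let brackets denote Clifford commutators. For a section $B$ of the Clifford bundle,
\[ X\la B\cdot\phi,\phi\ra=\la\nabla_XB\cdot\phi,\phi\ra\pm\tfrac i2\la[B,X]\cdot\phi,\phi\ra . \]
Taking $B=1$ gives the first claim. Next, $g(JY,Z)=\pm\frac i2\la[Z,Y]\cdot\phi,\phi\ra$ is skew, so $\xi$ is Killing. Since $[[Z,Y],X]=4g(X,Z)Y-4g(X,Y)Z$, one more derivative yields
\[ g((\nabla_XJ)Y,Z)=-\tfrac14\la[[Z,Y],X]\cdot\phi,\phi\ra=g(X,Z)g(Y,\xi)-g(X,Y)g(Z,\xi). \]
Finally $J\xi=0$, because $\xi$ is Killing of constant length. Differentiating this gives $J^2X=(\nabla_XJ)\xi=-g(X,\xi)\xi-X$.
\end{proof}

\subsection{Fefferman spaces and nearly K\"ahler manifolds}\label{quoted}

The \emph{Fefferman space} of a strictly pseudoconvex CR manifold is the circle bundle of its canonical line bundle, or of a square root of it, with Fefferman's Lorentzian conformal structure (cf.\ \cite{Ba99}; the choice of root is irrelevant locally). We use it only through G.~Sparling's characterization, proved by C.~R.~Graham.

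\begin{prop}[\cite{Gr}, see also \cite{CG}]\label{feff}
Let $(M,g)$ be Lorentzian of even dimension $n\ge4$. Let $V$ be a lightlike Killing field whose insertion into any argument of $W$ or $C$ vanishes, and suppose that $\Ric(V,V)$ is a positive constant. Then $(M,g)$ is locally conformally equivalent to a Fefferman space.
\end{prop}

An almost Hermitian manifold is \emph{nearly K\"ahler} if $(\nabla_XJ)X=0$ for all $X$. The following Riemannian fact is local, since $J$ is defined pointwise by the spinor.

\begin{prop}[\cite{FG}, see also {\cite[Chapter 5]{BFGK}}]\label{nk}
A 6-dimensional Riemannian spin manifold with a non-trivial real Killing spinor is nearly K\"ahler and non-K\"ahler.
\end{prop}

\section{Twistor spinors with lightlike current}

The result of this section holds in every dimension. It is the local classification of \cite[Section 4]{BL}, from which we take the Frobenius argument below.

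\begin{prop}\label{null}
Let $\ph$ be a twistor spinor with lightlike Dirac current. Near every point, either $\ph$ becomes parallel after a conformal change, or $n$ is even and $(M,g)$ is conformally equivalent to a Fefferman space.
\end{prop}

\begin{proof}
Since $V$ has no zeros, we can solve $V(\sigma)=-2f$ locally. After passing to $e^{2\sigma}g$ we may assume that $V$ is Killing. Then $A=\nabla V$ is skew, takes values in $V^\perp$ and kills $V$. By (\ref{basic}) we have $f=0$ and $U=-\frac12P(V)$.

Put $\chi=V\cdot\psi=\nabla_V\ph$. Differentiating $V\cdot\ph=0$ gives
\begin{equation}\label{key}
A(X)\cdot\ph=-V\cdot X\cdot\psi=X\cdot\chi+2g(X,V)\psi .
\end{equation}
The flow of $V$ preserves the twistor equation. So the Lie derivative (cf.\ \cite{Ko})
\[ \mathcal L_V\ph=\nabla_V\ph-\tfrac14\sum_j s^j\cdot A(s_j)\cdot\ph \]
is a twistor spinor, where $(s_j)$ and $(s^j)$ are $g$-dual frames. By (\ref{key}) and $\sum_j s^j\cdot V\cdot s_j=(n-2)V$, it equals $\frac{n+2}4\chi$. \emph{Hence $\chi$ is a twistor spinor.} By (\ref{refl}) its current is
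\[ V_\chi=-2g(V,U)V=cV,\qquad c:=g(P(V),V)=\tfrac1{n-2}\Ric(V,V). \]
As $V_\chi$ is zero or future-directed, $c\ge0$. As $V_\chi$ is a conformal Killing field, $\mathcal L_{cV}g=dc\otimes V^\flat+V^\flat\otimes dc$ is a multiple of $g$. This tensor has rank at most $2<n$, so it vanishes, and $c$ is constant.

Let $c=0$, so that $\chi=0$. For $X\perp V$, (\ref{key}) gives $A(X)\cdot\ph=0$. Thus $A(X)$ is a null vector in $V^\perp$, hence a multiple of $V$. So $dV^\flat$ vanishes on $V^\perp$, and by the Frobenius Theorem $e^{2\sigma}V^\flat$ is closed for some local function $\sigma$. We pass to $e^{2\sigma}g$. Now $V$ is closed and conformal, so $\nabla V$ is a multiple of $\Id$. It takes values in $V^\perp$, so it is zero. Equation (\ref{key}) for the new metric reads $X\cdot V\cdot\psi+2g(X,V)\psi=0$. A spacelike $X\perp V$ gives $V\cdot\psi=0$, and then $\psi=0$. So $\ph$ is parallel.

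Let $c>0$, so that $\chi$ has no zeros. For spacelike $X\perp V$ we have $A(X)\cdot\ph=X\cdot\chi\ne0$, so $A(X)\notin\RR V$. Thus $A$ induces an invertible skew map of $V^\perp/\RR V$, and $n$ is even. It remains to check the curvature conditions of Proposition \ref{feff}.

The 2-form $W(X,Y)$ acts skew-adjointly on spinors and annihilates $\ph$, so $\la[W(X,Y),Z]\cdot\ph,\ph\ra=0$. The commutator is a fixed non-zero multiple of the vector $W(X,Y)Z$. Hence $g(W(X,Y)Z,V)=0$.

The last formula in (\ref{basic}) reads $\nabla U=-\frac12AP$. With $U=-\frac12P(V)$ this becomes $(\nabla_XP)V=(AP-PA)X$. On the other hand, $\mathcal L_VP=0$ means $\nabla_VP=AP-PA$. So $C(V,X)=0$. Since the cyclic sum of $g(C(X,Y),Z)$ vanishes, also $g(C(X,Y),V)=0$.
\end{proof}

\section{Twistor spinors of non-zero length}

The passage to an Einstein metric and to Killing spinors below is classical (cf.\ \cite{BFGK}). Case 3 is related to Bohle's warped products (\cite{Bo}).

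\begin{prop}\label{time}
Let $n$ be odd and let $\ph$ be a twistor spinor whose length has no zeros. Near every point the conformal class contains an Einstein metric for which one of the following holds.
\begin{enumerate}
\item There is a non-trivial parallel spinor.
\item There is a spinor $\phi$ with $\nabla_X\phi=\pm\frac i2X\cdot\phi$ and timelike Dirac current.
\item We have $n\ge7$, and the metric is conformally equivalent to a product $\RR^{1,0}\times N$, where $N$ is Riemannian and has a non-trivial real Killing spinor.
\end{enumerate}
\end{prop}

\begin{proof}
After a conformal change and a choice of time-orientation we have $\la\ph,\ph\ra=1$. The first derivative of this equation is
\begin{equation}\label{orth}
\Re\la X\cdot\ph,\psi\ra=0 .
\end{equation}
Differentiating again and using (\ref{iso}) gives $P=2\kappa\Id$ with $\kappa=-\la\psi,\psi\ra$. So $g$ is Einstein, $\kappa$ is constant, and
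\[ \nabla_X\ph=X\cdot\psi,\qquad\nabla_X\psi=\kappa X\cdot\ph . \]
Rescaling $g$ and $\ph$ by constants, we may assume $\kappa\in\{0,-\frac14,\frac14\}$.

If $\kappa=0$, then $\psi$ is parallel. If in addition $\psi=0$, then $\ph$ is parallel. This is case 1.

If $\kappa=-\frac14$, the spinors $\phi_\pm=\ph\mp2i\psi$ satisfy $\nabla_X\phi_\pm=\pm\frac i2X\cdot\phi_\pm$. Their lengths are constant and add up to 4. So one of them has non-zero length, and its current is timelike by Lemma \ref{eigen}. This is case 2.

Now let $\kappa=\frac14$. By (\ref{iso}) and (\ref{orth}), the spinor $\psi$ and the spinors $X\cdot\ph$, with $X$ in a spacelike hyperplane, span a negative definite real subspace of $S_x$ of dimension $n$. The form $\Re\la\cdot,\cdot\ra$ has index $2^{[n/2]}$. Hence $n\le2^{[n/2]}$, which excludes $n=3,5$.

The field $Z=U+\frac14V$ is future-directed and timelike, because $V$ is. By (\ref{basic}),
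\[ Z=-\grad f,\qquad\nabla Z=f\Id . \]
Put $r=\sqrt{-g(Z,Z)}$. Then $r^2-f^2$ is constant. For the metric $r^{-2}g$ the field $Z$ is conformal of unit length, hence Killing, and its dual 1-form $-r^{-2}df$ is closed. So $Z$ is parallel for $r^{-2}g$. This metric is therefore locally a product $\RR^{1,0}\times N$, where $N$ is the level set of $f$ through the given point. Since $r$ is constant on $N$, it suffices to find a real Killing spinor for $g|_N$.

The unit normal $T=Z/r$ of $N$ satisfies $\nabla_XT=aX$ for $X\in TN$, with the constant $a=f/r$. The spinors $\eta_\pm=\psi\pm\frac12T\cdot\ph$ are non-zero, since $\psi$ has negative and $T\cdot\ph$ has positive length. Consequently
\[ 0<\la T\cdot\eta_\pm,\eta_\pm\ra=-g(Z,T)\pm f=r\pm f , \]
that is, $|a|<1$. For $X\in TN$ put
\[ X\bullet{}=\frac{X\cdot(1-aT)}{\sqrt{1-a^2}},\qquad\nabla^N_X=\nabla_X-\tfrac a2X\cdot T . \]
Since $T$ anticommutes with $TN$ and $T\cdot T=1$, we have $X\bullet Y\bullet{}=X\cdot Y\cdot{}$. So $\bullet$ makes $S|_N$, which has rank $2^{(n-1)/2}$, the spinor bundle of $N$. By the Gauss formula $\nabla^N$ is its spinor derivative. The spinor $\phi=\ph+2\psi$ has no zeros, because the lengths of $\ph$ and $\psi$ have opposite signs. It satisfies $\nabla_X\phi=\frac12X\cdot\phi$, hence
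\[ \nabla^N_X\phi=\tfrac12X\cdot(1-aT)\cdot\phi=\tfrac12\sqrt{1-a^2}\;X\bullet\phi . \]
This is case 3.
\end{proof}

\section{The classification in dimension $n\le7$}

The bound on the dimension gives us pure spinors. The algebra behind the next lemma is classical (cf.\ \cite{Ch}, \cite{LM}).

\begin{lemma}\label{pure}
\begin{enumerate}
\item For $n=3,5$ every non-zero spinor is pure. For $n=4,6$ every non-zero half-spinor is pure.
\item Let $n=7$ and let $\ph$ be a twistor spinor with $\ph(x)\ne0$. Then there is a twistor spinor $\ph'$ with the same Dirac current which is pure at $x$. If $\nabla_X\ph=i\lambda X\cdot\ph$ for a real constant $\lambda$, possibly zero, then $\ph'$ solves the same equation and is pure everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=3,4,5,6$ the complex spin group acts on the (half-)spinors through the standard representation of $SL(2,\CC)$, $SL(2,\CC)$, $Sp(4,\CC)$ and $SL(4,\CC)$, respectively. These groups are transitive on non-zero vectors, and pure spinors exist. This proves the first part.

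For $n=7$ the real Clifford algebra generated by the $iX$ is $\HH(4)\oplus\HH(4)$. So $S$ has a parallel antilinear map $\jj$ with $\jj^2=-1$ which anticommutes with real vectors. By Schur's Lemma $\la\jj\alpha,\jj\beta\ra=\pm\la\beta,\alpha\ra$, and the positivity of $\la T\cdot\,\cdot\,,\cdot\ra$ forces the minus sign. It follows that $V_{\jj\alpha}=V_\alpha$, and that $b(\alpha,\beta)=\la\alpha,\jj\beta\ra$ is a non-degenerate symmetric bilinear form for which vectors are skew. Thus, for complex vectors $Y$ and $Z$,
\[ b(Z\cdot\alpha,\alpha)=0,\qquad b(Y\cdot\alpha,Z\cdot\alpha)=g(Y,Z)\,b(\alpha,\alpha). \]
If $\alpha\ne0$ and $b(\alpha,\alpha)=0$, the image of $Z\mapsto Z\cdot\alpha$ is isotropic in $\CC^8$. It has dimension at most 4, so $\dim L_\alpha\ge3$ and $\alpha$ is pure.

Now put $\ph'=p\,\ph+q\,\jj\ph$ with complex constants $|p|^2+|q|^2=1$. This is a twistor spinor, and $V_{\ph'}=V_\ph$ because $\la X\cdot\ph,\jj\ph\ra=0$. The value $b(\ph',\ph')(x)$ is a homogeneous quadratic polynomial in $(p,q)$, so we can make it vanish. Finally, $\jj$ commutes with $iX$ and therefore preserves the equation $\nabla_X\ph=i\lambda X\cdot\ph$. For a solution, $X(b(\ph',\ph'))=2i\lambda\,b(X\cdot\ph',\ph')=0$, so $b(\ph',\ph')$ vanishes everywhere.
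\end{proof}

As in \cite{BL}, a twistor spinor is \emph{singularity free} if it vanishes nowhere and its Dirac current is everywhere lightlike or everywhere timelike.

\begin{theorem}[Baum--Leitner]\label{main}
Suppose that the Lorentzian manifold $(M^n,g)$, $3\le n\le7$, carries a singularity free twistor spinor. Then every point has a neighbourhood on which $g$ is conformally equivalent to one of the geometries below. Here $K^d$ denotes a Riemannian Ricci-flat K\"ahler manifold of real dimension $d$.
\begin{center}
\begin{tabular}{lp{10.5cm}}
$n=3$: & a pp-manifold;\\[1mm]
$n=4$: & a pp-manifold or a Fefferman space;\\[1mm]
$n=5$: & a pp-manifold, a Lorentzian Einstein--Sasaki manifold, or $\RR^{1,0}\times K^4$;\\[1mm]
$n=6$: & a pp-manifold, a Fefferman space, $\RR^{1,1}\times K^4$, or a Brinkmann space with special K\"ahler flag;\\[1mm]
$n=7$: & a pp-manifold, a Lorentzian Einstein--Sasaki manifold, $\RR^{1,2}\times K^4$, $\RR^{1,0}\times K^6$, $\RR^{1,0}\times N^6$ with $N^6$ nearly K\"ahler and non-K\"ahler, or a Brinkmann space with special K\"ahler flag.
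\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Let $\ph$ be the twistor spinor and fix $x\in M$. By Lemma \ref{pure} we may assume that every parallel or imaginary Killing spinor which we meet in odd dimension is pure, without changing its current.

Let $n=4,6$. The two half-spinor components of $\ph$ are twistor spinors, and one of them has no zeros near $x$. It is pure, so its current is lightlike (Lemma \ref{eigen}). By Proposition \ref{null} we obtain a Fefferman space or a pure parallel spinor with lightlike current. In the second case Proposition \ref{par} gives a special K\"ahler flag, and a pp-manifold if $n=4$.

Let $n=3,5,7$ and let $V_\ph$ be lightlike. Since $n$ is odd, Proposition \ref{null} makes $\ph$ parallel. Proposition \ref{par} gives a special K\"ahler flag, and a pp-manifold if $n=3,5$.

Let $n=3,5,7$ and let $V_\ph$ be timelike. By Lemma \ref{pure} we may assume that $\ph$ is pure at $x$. Then $\la\ph,\ph\ra\ne0$ near $x$ by Lemma \ref{eigen}, and Proposition \ref{time} applies. For $n=3$ the Einstein metric has constant curvature, so it is conformal to the pp-manifold $\RR^{1,2}$. For $n=5,7$ we go through the three cases.
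\begin{enumerate}
\item There is a pure parallel spinor. Proposition \ref{par} gives $\RR^{1,0}\times K^{n-1}$ or a special K\"ahler flag, and the latter is a pp-manifold if $n=5$.
\item There is a pure imaginary Killing spinor $\phi$ with timelike current. Then $g(V_\phi,V_\phi)=-\la\phi,\phi\ra^2$ is a negative constant, which we normalize to $-1$ by scaling $\phi$. By Proposition \ref{sas} the Einstein metric is Einstein--Sasaki.
\item We have $n=7$, and the factor $N^6$ is nearly K\"ahler and non-K\"ahler by Proposition \ref{nk}.\qedhere
\end{enumerate}
\end{proof}

For $n=6,7$ the pp-manifolds and the products $\RR^{1,n-5}\times K^4$ did not have to be treated separately. Locally they are particular Brinkmann spaces with special K\"ahler flag.

{\small
\begin{thebibliography}{BFGK}
\bibitem[Ba81]{Ba81} H.~Baum, \emph{Spin-Strukturen und Dirac-Operatoren \"uber pseudoriemannschen Mannigfaltigkeiten}, Teubner-Texte zur Mathematik 41, 1981.
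\bibitem[Ba99]{Ba99} H.~Baum, Lorentzian twistor spinors and CR-geometry, \emph{Diff. Geom. Appl.} 11 (1999), 69--96.
\bibitem[BFGK]{BFGK} H.~Baum, Th.~Friedrich, R.~Grunewald, I.~Kath, \emph{Twistors and Killing Spinors on Riemannian Manifolds}, Teubner-Texte zur Mathematik 124, 1991.
\bibitem[BL]{BL} H.~Baum, F.~Leitner, The twistor equation in Lorentzian spin geometry, \emph{Math. Z.} 247 (2004), 795--812; arXiv:math/0305063.
\bibitem[Bo]{Bo} Ch.~Bohle, Killing spinors on Lorentzian manifolds, \emph{J. Geom. Phys.} 45 (2003), 285--308.
\bibitem[CG]{CG} A.~\v Cap, A.~R.~Gover, A holonomy characterisation of Fefferman spaces, \emph{Ann. Global Anal. Geom.} 38 (2010), 399--412.
\bibitem[Ch]{Ch} C.~Chevalley, \emph{The Algebraic Theory of Spinors}, Columbia University Press, 1954.
\bibitem[FG]{FG} Th.~Friedrich, R.~Grunewald, On the first eigenvalue of the Dirac operator on 6-dimensional manifolds, \emph{Ann. Global Anal. Geom.} 3 (1985), 265--273.
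\bibitem[Gr]{Gr} C.~R.~Graham, On Sparling's characterization of Fefferman metrics, \emph{Amer. J. Math.} 109 (1987), 853--874.
\bibitem[Ka]{Ka} I.~Kath, \emph{Killing Spinors on Pseudo-Riemannian Manifolds}, Habilitationsschrift, Humboldt-Universit\"at zu Berlin, 1999.
\bibitem[Ko]{Ko} Y.~Kosmann, D\'eriv\'ees de Lie des spineurs, \emph{Ann. Mat. Pura Appl.} 91 (1972), 317--395.
\bibitem[LM]{LM} H.~B.~Lawson, M.-L.~Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.
\bibitem[Le01]{Le01} F.~Leitner, \emph{The Twistor Equation in Lorentzian Spin Geometry}, Dissertation, Humboldt-Universit\"at zu Berlin, 2001.
\bibitem[Le03]{Le03} F.~Leitner, Imaginary Killing spinors in Lorentzian geometry, arXiv:math/0302024.
\bibitem[Le04]{Le04} F.~Leitner, Normal conformal Killing forms, arXiv:math/0406316.
\bibitem[Le07]{Le07} F.~Leitner, \emph{Applications of Cartan and Tractor Calculus to Conformal and CR-Geometry}, Habilitationsschrift, Universit\"at Stuttgart, 2007.
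\bibitem[Lew]{Lew} J.~Lewandowski, Twistor equation in a curved spacetime, \emph{Class. Quantum Grav.} 8 (1991), L11--L17.
\bibitem[Li]{Li} A.~Lischewski, Conformal superalgebras via tractor calculus, arXiv:1408.2238.
\bibitem[MH]{MH} P.~de Medeiros, S.~Hollands, Conformal symmetry superalgebras, arXiv:1302.7269.
\bibitem[PR]{PR} R.~Penrose, W.~Rindler, \emph{Spinors and Space-Time}, Vol.~2, Cambridge University Press, 1986.
\end{thebibliography}
}

\end{document}
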